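# When Stackelberg Leaders Share a Follower: Equilibrium Existence Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Nash games among Stackelberg leaders whose followers react to the decisions of all leaders. We prove that no algorithm can decide whether such a game has a mixed Nash equilibrium. The problem is $\Sigma^1_1$-complete, already for two leaders with opposite linear objectives, each choosing one number in $[0,1]$, and one follower solving a linear program. The reason is that these games can express every computable system of infinitely many linear inequalities on a probability vector. If the follower's response is unique, equilibria exist, but they may all be noncomputable. A gap in the tolerance restores decidability. For any fixed number of optimistic leaders, we give an algorithm that finds an $(\varepsilon+\delta)$-equilibrium of polynomial support or certifies that no $\varepsilon$-equilibrium exists, and we show that the associated decision problem is $\Sigma^p_2$-complete.

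## 1 Introduction

Many markets have a few large agents who move first and a lower level that reacts to all of them at once. Their standard model is the multi-leader-follower game, or Equilibrium Problem with Equilibrium Constraints (*EPEC*). Two questions are basic to this model: when does an equilibrium exist, and how can one find it?

Carvalho, Dragotto, Feijoo, Lodi and Sankaranarayanan [3] addressed both questions for *Nash games among Stackelberg players* (*NASPs*), in which every follower belongs to a single leader. They proved that deciding existence is $\Sigma^p_2$-hard, showed that bounded instances have mixed equilibria, and computed equilibria by convexification. They named games with common followers as a direction for extending their approach. We show that no exact extension exists, and we determine what can be computed in its place.

**The Game.** A *NASP with common followers* (*CF-NASP*) is played as follows.

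1. The leaders choose simultaneously, possibly at random. As in a *NASP*, a leader may have private followers.
2. The common followers observe all the realized choices and play a convex quadratic game.
3. Each leader pays a cost that depends on all the choices and on the followers' response.

The following special case already contains the full difficulty.

**Example 1 (Square games).** Leader 1 chooses $x\in[0,1]$ and leader 2 chooses $\xi\in[0,1]$. One follower solves the linear program
$$\min_y\ \{(q+xq'+\xi q'')^\top y:\ Ay\le b+xb'+\xi b''\}.$$
Leader 1 minimizes $c^\top y$ and leader 2 maximizes it. All data are rational. We call this a *square game*.

**Applications.** Common followers arise whenever the lower level clears a market. Examples are generators bidding into one system operator's dispatch problem [10] and users served by one network manager [12].

### Primary Contributions

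1. Deciding whether a *CF-NASP* has a mixed Nash equilibrium (*MNE*) is $\Sigma^1_1$-complete, even for square games, and for both optimistic and pessimistic leaders (Theorem 1). Hence neither existence nor non-existence has finite checkable certificates in general. Moreover, no condition expressible in first-order arithmetic characterizes existence.
2. Square games with a unique follower response represent every computable infinite system of linear inequalities on a subprobability vector (Theorem 2). Their value cannot be compared with zero algorithmically, and some of them have no computable *MNE* (Corollary 1).
3. For a fixed number of optimistic leaders, approximate equilibria can be computed whenever they exist (Theorem 3). They need not exist, and deciding this up to a gap is $\Sigma^p_2$-complete (Theorem 4).

Section 2 reviews the literature and Section 3 gives the definitions. Section 4 proves the undecidability results. Sections 5 and 6 treat approximate equilibria, and Section 7 concludes. The supplementary material contains two deferred proofs.

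## 2 Literature Review

Pang and Fukushima [16] showed that simple multi-leader-follower games can lack pure equilibria. Kulkarni and Shanbhag [12] proved existence for quasi-potential games and described the general existence question as largely open. With mixed strategies, continuous costs guarantee an equilibrium [7], while discontinuous costs do not [21]. Sufficient conditions for discontinuous games are given in [5, 18]. Simon and Zame [20] obtain existence by letting the tie-breaking rule be part of the solution.

**Algorithms.** Methods for *EPECs* mostly seek pure equilibria or stationary points [10]. Kapron and Samieefar [11] proved PPAD-completeness for the relaxed, "remedial" solutions of [16]. The method of [3] uses the fact that a leader's expected cost depends only on the means of the strategies. A common follower destroys this property. Our algorithm uses sampling, following Lipton, Markakis and Mehta [14]. The closest earlier support bound is due to Levy [13], for semi-algebraic families of games.

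**Complexity and Equilibria.** Undecidability is known for games with infinitely many integer strategies [17] and for games of infinite duration on graphs [2, 24]. Our games are played once, on a compact square, with piecewise-linear costs. For them, the existence of a *pure* equilibrium is decidable by Tarski's theorem. To our knowledge, the undecidability of the mixed problem is new, both for *EPECs* and for piecewise-linear games on the square.

Our reduction borrows three ideas. Glicksberg and Gross [8] used one player to test the other's distribution, with payoffs built from the target distribution. The encoding of counters as prime exponents is Minsky's [15]. Discounted flow equations are standard in the linear programming approach to Markov decision processes [6].

## 3 Definitions and Background

Write $a_+=\max(a,0)$. A *complementarity set* is a projection of the solution set of finitely many rational linear inequalities and conditions $0\le u\perp v\ge0$. It is a finite union of polyhedra. The feasible set of a *NASP* player is of this form [3], and so is $\{0,1\}$.

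**Definition 1 (*CF-NASP*).** Leader $i\in\{1,\dots,n\}$ chooses $x^i$ in a nonempty complementarity set $\mathcal F^i$. Let $\mathcal F=\prod_i\mathcal F^i$. Given $x\in\mathcal F$, each common follower solves a convex quadratic program. Its linear objective term is affine in $x$ and in the other followers' variables, and its right-hand side is affine in $x$. Let $Y(x)$ be the set of pure equilibria of the followers. Leader $i$ has a quadratic objective $f^i(x,y)$. All data are rational. We assume that $Y(x)\neq\emptyset$ on $\mathcal F$, and that
$$\mathcal G=\{(x,y):x\in\mathcal F,\ y\in Y(x)\}$$
lies in a box given in the input.

By the KKT conditions, $\mathcal G$ is a complementarity set, so it is compact. Bounded *NASPs* are the case with no common followers. The cost of an *optimistic* leader, as in [3, 12, 16], and that of a *pessimistic* leader are, respectively,
$$c^i(x)=\min_{y\in Y(x)}f^i(x,y),\qquad c^i(x)=\max_{y\in Y(x)}f^i(x,y).$$
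Leaders are optimistic unless stated otherwise. A measure in an argument of a function denotes integration.

**Definition 2 (Equilibrium).** A profile $\sigma$ of independent Borel probability measures on the sets $\mathcal F^i$ is an *$\varepsilon$-MNE* if $c^i(\sigma)\le c^i(x^i,\sigma^{-i})+\varepsilon$ for all $i$ and all $x^i\in\mathcal F^i$. An *MNE* is a $0$-*MNE*.

A decision problem is in $\Sigma^1_1$ if its yes-instances are those for which some function $\mathbb N\to\mathbb N$ satisfies a fixed arithmetical condition. A $\Sigma^1_1$-complete problem lies outside the arithmetical hierarchy, so it is strictly harder than the halting problem. Deciding whether a computable tree of finite sequences of natural numbers has an infinite path is $\Sigma^1_1$-complete [19, Ch. 16].

**Definition 3 (Computable system).** A *computable system* is a program that, for each $j\in\mathbb N$, outputs an inequality $\sum_k a_{jk}p_k\le b_j$ with finitely many terms and integer data. Its feasible set is
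$$P=\Big\{p\in\mathbb R_+^{\mathbb N}:\ \sum_kp_k\le1,\ \ \sum_ka_{jk}p_k\le b_j\ \text{ for all }j\Big\}.$$

## 4 Hardness of Deciding Equilibrium Existence

**Theorem 1.** *Deciding whether a CF-NASP has an MNE is $\Sigma^1_1$-complete, both for optimistic and for pessimistic leaders. Hardness holds for square games. It also holds for the zero-sum version of square games in which the follower breaks ties against leader 1.*

If the follower's response is unique, it is continuous because $\mathcal G$ is compact. A square game is then a continuous zero-sum game, and it has an *MNE* [7]. Its *value* is the equilibrium cost of leader 1.

**Theorem 2.** *From a computable system with feasible set $P$, one can compute a square game with a unique follower response, and continuous rational piecewise-linear functions $\psi_0,\psi_1,\dots$, with the following properties. If $P=\emptyset$, the value is positive. Otherwise the value is $0$, and*
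$$P=\{(\psi_k(\mu))_{k\in\mathbb N}:\ \mu\text{ is an equilibrium strategy of leader }1\}.$$

A measure is *computable* if an algorithm approximates the integral of any given continuous rational piecewise-linear function to any given precision.

**Corollary 1.** *For square games with a unique follower response, it is undecidable whether the value is $0$. One such game has no computable MNE and no finitely supported MNE.*

We first compress a computable system into finitely many equations between measures. We then let leader 1 propose a solution and let leader 2 test it.

### 4.1 From Inequalities to Measures

For a measure $F$ on $(0,1]$ and an integer $m\geq1$, let $D_mF$ be the image of $F$ under $r\mapsto r/m$. Let $|F|$ be the mass of $F$, and let $\delta_r$ be the unit mass at $r$.

A *dilation system* has finitely many unknowns $F_0,\dots,F_Q$, which are finite nonnegative Borel measures on $(0,1]$. It consists of finitely many equations
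$$\sum_{(c,m,q)}c\,D_mF_q=b\,\delta_1,\tag{1}$$
each with finitely many terms and rational $c$ and $b$.

**Lemma 1.** *From a computable system with feasible set $P$, one can compute a dilation system such that:*

1. *every solution has $F_0=F_1=\sum_kp_k\delta_{2^{-k}}$ for some $p\in P$;*
2. *every $p\in P$ arises in this way from a solution in which each unknown has mass at most $16$.*

The proof is in Section A. It passes the mass $p_k$ through two counter machines, which add up the two sides of each inequality.

### 4.2 From Measures to a Game

Number the equations of Lemma 1 by $e=1,\dots,E$, and put $W=16(Q+1)+1$. Leader 1 chooses $x\in[0,2Q+2]$ and leader 2 chooses $\xi\in[0,4E+3]$. Both intervals can be rescaled to $[0,1]$. Define
$$\Lambda_q(x)=(1-|x-2q-1|)_+,\qquad t_*(\xi)=(\xi-4E-2)_+,$$
$$g(r,t)=\min(r,t)-\min(r,t/2).$$
The tent $\Lambda_q$ is positive exactly on $(2q,2q+2)$. A mixed strategy $\mu$ of leader 1 therefore proposes the measures
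$$F^\mu_q(A)=W\mu(\Lambda_q^{-1}(A)),\qquad A\subseteq(0,1].$$

Leader 2 has three kinds of tests, each with a parameter $t\in[0,1]$:
$$
\begin{aligned}
K_0(x,t)&=t/W-\min\big(t,(2-x)_+\big),\\
K_e(x,t)&=\sum_{(c,m,q)}c\,g\big(\Lambda_q(x)/m,\,t\big)-\frac bW\,g(1,t)\qquad(e=1,\dots,E),\\
K_*(x,t)&=\min(\Lambda_1(x),t)-\min(\Lambda_0(x),t).
\end{aligned}
$$
In $K_e$, the terms and the constant $b$ are those of equation $e$. Set
$$K(x,\xi)=K_0(x,\Lambda_0(\xi))+\sum_{e=1}^E\Big[K_e(x,\Lambda_{2e-1}(\xi))-K_e(x,\Lambda_{2e}(\xi))\Big]+K_*(x,t_*(\xi)).$$
Every test vanishes at $t=0$, and each $\xi$ makes at most one parameter positive. Thus $\xi$ selects one test and its parameter, and $K(x,0)=0$. We say that $\mu$ *passes* if $K(\mu,\xi)\le0$ for all $\xi$.

**Lemma 2.**

1. *If $\mu$ passes, then $(F_q^\mu)_q$ solves the dilation system and $|F_0^\mu|\ge1-W\mu(\{0\})$.*
2. *For each $p\in P$, some passing $\mu$ has $F_0^\mu=\sum_kp_k\delta_{2^{-k}}$ and $W\mu(\{0\})=1-\sum_kp_k$.*
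3. *For each $\xi$, the right derivative of $K(\cdot,\xi)$ at $x=0$ is $-1$ if $t_*(\xi)>0$, and $0$ otherwise.*

*Proof.* (1) Let $\Delta$ be the left side minus the right side of equation $e$, evaluated at $F^\mu$. It is a finite signed measure on $(0,1]$. Since $g(0,t)=0$,
$$W K_e(\mu,t)=\int g(r,t)\,d\Delta(r).$$
The test $K_e$ occurs with both signs, so this integral vanishes for all $t\in[0,1]$. Summing over $t,t/2,t/4,\dots$ gives
$$0=\int\min(r,t)\,d\Delta(r)=\int_0^t\Delta((u,1])\,du.$$
By right-continuity, $\Delta((u,1])=0$ for all $u\in[0,1)$. Hence $\Delta=0$.

Next, $K_0(\mu,1)\le0$ gives $1/W\le\mu([0,2))=\mu(\{0\})+|F_0^\mu|/W$.

(2) Take the solution from Lemma 1(2). Place $F_q/W$ on $(2q,2q+1]$ by the translation $r\mapsto 2q+r$, and place mass $(1-\sum_kp_k)/W$ at $0$. By the choice of $W$, this uses mass at most $1$. Place the rest at $x=2$, where all tents vanish.

Then $F^\mu_q=F_q$, so $K_e(\mu,t)=0$. Also $K_*(\mu,t)=0$, because $F_0=F_1$. Finally $K_0(\mu,t)=0$, because $\mu([0,1])=1/W$ and $\mu((1,2))=0$.

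(3) On $[0,1]$ we have $\Lambda_0(x)=x$, the other tents vanish, and $K_0$ is constant in $x$. For fixed $t$, the function $g(r,t)$ vanishes for all small $r$. Only the term $K_*(x,t)=-\min(x,t)$ contributes to the derivative. ∎

**The follower.** The function $K$ is a rational linear combination of functions $\varphi_+$, where $\varphi$ is a minimum of affine functions of $(x,\xi)$. Since $\varphi_+=\varphi-\min(\varphi,0)$, we can write
$$K=\sum_h\gamma_h\min_l\ell_{hl}$$
with rational $\gamma_h$ and rational affine functions $\ell_{hl}$. The follower solves
$$
\begin{aligned}
\min_{v,w,z}\quad&-\sum_hv_h+w+xz\\
\text{s.t.}\quad& v_h\le\ell_{hl}(x,\xi)\quad\text{for all }h,l,\\
&w\ge0,\quad w\ge\xi-4E-2,\quad 0\le z\le1+w.
\end{aligned}\tag{2}
$$
The optimal solutions are exactly those with $v_h=\min_l\ell_{hl}$, $w=t_*(\xi)$ and $xz=0$. So $z=0$ when $x>0$, and $z$ ranges over $[0,1+t_*(\xi)]$ when $x=0$.

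Let $f^1=-f^2=\sum_h\gamma_hv_h+z$, and put
$$B(x,\xi)=\mathbf 1\{x=0\}\,(1+t_*(\xi)).$$
The three conventions of Theorem 1 give the following games.

| Convention | Leader 1 minimizes | Leader 2 maximizes |
|---|---|---|
| Optimistic | $K$ | $K+B$ |
| Pessimistic | $K+B$ | $K$ |
| Ties against leader 1 | $K+B$ | $K+B$ |

**Lemma 3.** *Suppose $P\ne\emptyset$. Under each convention, the game has an MNE if and only if some $p\in P$ has $\sum_kp_k=1$.*

*Proof.* Given such a $p$, Lemma 2(2) provides a passing $\mu$ with no atom at $0$. Against $\mu$, leader 2 earns $K(\mu,\xi)\le0$, so $\xi=0$ is optimal. Against $\xi=0$, every $x>0$ costs $0$ and $x=0$ costs at least $0$. Hence $(\mu,\delta_0)$ is an *MNE*.

Conversely, let $(\mu,\nu)$ be an *MNE*, and put $a=\mu(\{0\})$. By Lemmata 1(1) and 2(1), it suffices to show that $\mu$ passes and $a=0$. Since $P\neq\emptyset$, some strategy passes, and so
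$$\min_xK(x,\nu)\le0.\tag{3}$$

*Optimistic leaders.* Leader 1 is optimal, so (3) gives $K(\mu,\nu)\le0$. Suppose $a>0$. Then $x=0$ minimizes $K(\cdot,\nu)$. Since $K$ is Lipschitz, Lemma 2(3) and dominated convergence show that the right derivative of $K(\cdot,\nu)$ at $0$ is $-\nu(\{t_*>0\})$. This derivative must be nonnegative, so $t_*(\nu)=0$. Thus $a\,t_*(\nu)=0$ whether or not $a>0$.

The optimality of leader 2 now gives, for every $\xi$,
$$K(\mu,\xi)+a(1+t_*(\xi))\le K(\mu,\nu)+a(1+t_*(\nu))\le a.$$
That is, $K(\mu,\xi)+a\,t_*(\xi)\le0$. In particular $\mu$ passes. Therefore $F_0^\mu=F_1^\mu$ and $K_*(\mu,1)=0$. Taking $\xi=4E+3$ yields $a=0$.

*The other two conventions.* Here $x=0$ costs at least $K(0,\nu)+1$. By the continuity of $K$, a small positive $x$ is strictly better, so $a=0$. Then
$$K(\mu,\nu)=\inf_{x>0}K(x,\nu)\le0$$
by (3). The optimality of leader 2 gives $K(\mu,\xi)\le K(\mu,\nu)\le0$ for all $\xi$. ∎

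### 4.3 Proofs of the Main Results

*Proof of Theorem 1.* Membership in $\Sigma^1_1$ is proved in Section B. For hardness, let $\mathcal T$ be a computable tree. Index the variables by the finite sequences $u$ of natural numbers, and write $ui$ for $u$ followed by $i$. Consider the computable system
$$2p_{\varnothing}\le1,\qquad 2\sum_{i\le N}p_{ui}\le p_u\ \ \text{for all }u,N,\qquad p_u\le0\ \ \text{for }u\notin\mathcal T.$$
Its feasible set contains $0$, so Lemma 3 applies.

If $\mathcal T$ has an infinite path, give mass $2^{-\ell-1}$ to its node of length $\ell$. This is a feasible vector of sum $1$.

Conversely, a feasible $p$ gives the sequences of length $\ell$ total mass at most $2^{-\ell-1}$. If $p$ has sum $1$, all these bounds are tight. Then $p_\varnothing=1/2$ and $\sum_ip_{ui}=p_u/2$ for every $u$. Each node of positive mass has a child of positive mass, so $\mathcal T$ has an infinite path.

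Hence the square game has an *MNE* exactly when $\mathcal T$ has an infinite path. ∎

*Proof of Theorem 2.* Delete $w$ and $z$ from (2) and from the objectives. The response becomes unique, and $c^1=-c^2=K$. The value is nonnegative because $K(\cdot,0)=0$. Since optimal strategies exist, the value is $0$ exactly when some $\mu$ passes. In that case the equilibrium strategies of leader 1 are the passing ones.

Apply Lemmata 1 and 2 with
$$\psi_k(x)=W\big(1-2^{k+1}|\Lambda_0(x)-2^{-k}|\big)_+.$$
For a passing $\mu$, we have $\psi_k(\mu)=F_0^\mu(\{2^{-k}\})$, which proves the claim. ∎

*Proof of Corollary 1.* Given a Turing machine, let inequality $j$ be $0\le-1$ if the machine halts within $j$ steps, and $0\le0$ otherwise. The value is $0$ exactly when the machine never halts.

For the second statement, take disjoint computably enumerable sets $A_0,A_1$ that no computable set separates [19]. Impose $p_{2k}+p_{2k+1}=2^{-k-1}$ for all $k$. Add $p_{2k+i}\le0$ when $k$ is enumerated into $A_i$. The system is feasible, and every solution has infinitely many positive coordinates. So no equilibrium strategy of leader 1 has finite support.

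A computable equilibrium strategy would give a computable solution $p$. Searching for a positive coordinate among $p_{2k}$ and $p_{2k+1}$ would then separate $A_0$ from $A_1$. ∎

## 5 The Sampling Algorithm

Fix the number $n$ of leaders. Assume that they are optimistic and that $0\le f^i\le1$ on $\mathcal G$. The input includes rationals $\varepsilon\ge0$ and $\delta\in(0,1]$, and $L$ is its total length. We use two known results.

- **Vapnik and Chervonenkis [25].** Consider a probability measure and a semi-algebraic family of sets of VC dimension at most $V$. For every $k$ above a threshold $O(V\eta^{-2}\log(V/\eta))$, some $k$-point sample has empirical frequencies within $\eta$ of the true probabilities on the whole family.
- **Sontag [22].** Let $\Phi$ be a Boolean combination of rational linear inequalities. Deciding $\exists u\,\forall v\,\Phi(u,v)$ over the reals is in $\Sigma^p_2$. A true sentence has a rational witness $u$ of polynomial length.

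Put $\eta=\delta/(4n+4)$. Cover the box containing $\mathcal G$ by a grid of closed cells of side $2^{-\mathrm{poly}(L)}$, on each of which every $f^i$ varies by at most $\eta$. Let $f^i_C$ be the value of $f^i$ at the lowest corner of the cell $C$. Define
$$\hat c^i(x)=\min\{f^i_C:\ (x,y)\in C\text{ for some }y\in Y(x)\}.$$
Then $|\hat c^i-c^i|\le\eta$. A profile is *$k$-uniform* if each leader draws uniformly from a list of $k$ points.

**Algorithm 1.**

1. Choose $k=\mathrm{poly}(L)/\delta^2$ as in the proof below.
2. Decide whether the game with costs $\hat c^i$ has a $k$-uniform $(\varepsilon+(4n+2)\eta)$-*MNE*.
3. If it does, return one with rational points. Otherwise return `no`.

**Theorem 3.** *Algorithm 1 returns an $(\varepsilon+\delta)$-MNE, or returns `no`, in which case the game has no $\varepsilon$-MNE. With a $\Sigma^p_2$ oracle, it runs in time polynomial in $L$ and $1/\delta$. For $1/\delta$ given in unary, distinguishing games with an $\varepsilon$-MNE from games with no $(\varepsilon+\delta)$-MNE is in $\Sigma^p_2$.*

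*Proof.* A returned profile is an $(\varepsilon+\delta)$-*MNE* for the costs $c^i$, because $|\hat c^i-c^i|\le\eta$.

**Correctness of `no`.** Let $d$ be the dimension of $x$. The projection of $C\cap\mathcal G$ onto $x$ is a union of $2^{\mathrm{poly}(L)}$ polyhedra, each with $2^{\mathrm{poly}(L)}$ inequalities. There are $2^{\mathrm{poly}(L)}$ cells. Hence all the $\hat c^i$ are determined by the signs of $H=2^{\mathrm{poly}(L)}$ affine functions of $x$.

Fix a leader $j$. Consider the sets $\{x^j:\hat c^i(x^j,x^{-j})>\theta\}$, indexed by $i$, $\theta$ and $x^{-j}$. On $m$ given points $x^j$, the values of $\hat c^i$ are determined by the signs of $mH$ affine functions of $x^{-j}$. These have at most $(2mH+1)^d$ sign patterns. Shattering $m$ points therefore requires
$$2^m\le n(m+1)(2mH+1)^d,$$
so the family has VC dimension $\mathrm{poly}(L)$.

Let $\sigma$ be an $\varepsilon$-*MNE*. It is an $(\varepsilon+2\eta)$-*MNE* for the costs $\hat c^i$. For $k=\mathrm{poly}(L)/\delta^2$, choose a $k$-point sample $\hat\sigma^j$ that approximates $\sigma^j$ within $\eta$ on the family. Since $\hat c^i$ takes values in $[-\eta,1+\eta]$, integration over $\theta$ gives
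$$|\hat c^i(\sigma^j,x^{-j})-\hat c^i(\hat\sigma^j,x^{-j})|\le2\eta\qquad\text{for all }i\text{ and }x^{-j}.$$
Replace the strategies one at a time. Every expected cost, including the cost of every deviation, changes by at most $2n\eta$. So $\hat\sigma$ meets the condition of Step 2.

**Running time.** Step 2 asks whether the following sentence is true.

> There exist lists of $k$ points in each $\mathcal F^i$ and, for each leader and each of the $k^n$ profiles, a response and a cell containing the profile and the response, such that the following holds. For every leader $i$, every deviation in $\mathcal F^i$, and every such choice of responses and cells at the $k^{n-1}$ resulting profiles, the original average of $f^i_C$ exceeds the new average by at most $\varepsilon+(4n+2)\eta$.

This is the right condition because $\hat c^i$ is a minimum. Name each cell by a string of bits. Membership in a cell is linear in these bits and in $(x,y)$. The number $f^i_C$ is linear in the bits and their pairwise products, and these products are defined by Boolean conditions. Complementarity conditions are disjunctions of linear conditions.

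For fixed $n$, we thus obtain a linear $\exists\forall$ sentence of polynomial length. Sontag's theorem places Step 2 in $\Sigma^p_2$, and a bit-by-bit search with the oracle finds a rational witness. ∎

## 6 Hardness of Approximate Equilibria

The answer `no` does occur, and the oracle is necessary.

**Theorem 4.** *There is a constant $\varepsilon^*>0$ with the following property. For two optimistic leaders with linear objectives valued in $[0,1]$ and one common follower solving a linear program, it is $\Sigma^p_2$-hard to distinguish games with a pure equilibrium from games with no $\varepsilon^*$-MNE. Hence the gap problem of Theorem 3 is $\Sigma^p_2$-complete for every fixed $n\geq2$.*

In this section the leaders maximize payoffs. Call a payoff *polyhedral* if it is a constant plus a nonnegative rational combination of indicators of rational polyhedra.

**Lemma 4.** *Any polyhedral payoffs can be realized, in polynomial time, as the optimistic payoffs of leaders with linear objectives and one common follower solving a linear program.*

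*Proof.* For each polyhedron $R=\{x:\ell_h(x)\le0\text{ for all }h\}$, let the follower minimize $\sum_h\ell_h(x)z_{Rh}$ subject to $0\le y_R\le z_{Rh}\le1$. Add these objectives over all $R$. At an optimum, $z_{Rh}=0$ if $\ell_h(x)>0$, and $z_{Rh}=1$ is allowed otherwise. So the variables $y_R$ range independently over $[0,\mathbf 1_R(x)]$. Give each leader the corresponding combination of the $y_R$ as objective. ∎

### 6.1 A Game without Approximate Equilibria

In the next game, leader 2 follows leader 1 along a half-line. Leader 1 is pushed forward when it rarely opts out, and backward otherwise. The opposing drifts are inspired by the fixed-point construction of Hirsch, Papadimitriou and Vavasis [9].

Leader 1 chooses $o\in\{0,1\}$ and $x\in[0,1]$, where $o=1$ means *out*. Leader 2 chooses a direction $v\in\{-1,1\}$ and $\xi\in[0,1]$. Their *positions* are $s=-\ln x$ and $t=-\ln\xi$, in $[0,\infty]$. Let $\tilde s=s$ if $o=0$, and $\tilde s=0$ if $o=1$. Put
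$$\kappa(u)=(1-u^2)_+,\qquad b=0.9975,\qquad \lambda=10^{-2},\qquad \rho=10^{-4},\qquad\gamma=10^{-6}.$$
The payoffs are
$$u^1=\begin{cases}\kappa(s-t-v\lambda)&\text{if }o=0,\\ b+\mathbf 1\{t=\infty\}&\text{if }o=1,\end{cases}\qquad\quad u^2=\kappa(t-\tilde s)+v(\rho-o).$$
A term $\kappa(\cdot)$ equals $1$ if both of its positions are infinite, and $0$ if exactly one is.

**Lemma 5.** *This game has no $(\gamma^2/24)$-MNE.*

*Proof.* Suppose that it has one. Each leader then plays strategies that lose more than $\gamma/2$, relative to a best response, with probability at most $\gamma/12$. Condition both strategies on avoiding them. Each payoff has range of length at most $3$, so the expected payoff of each pure strategy changes by at most $\gamma/4$. We obtain a profile in which both leaders almost surely play $\gamma$-best responses.

In this profile, let $\omega=\Pr(o=1)$, and define
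$$U(s)=\mathbb E\,\kappa(s-t-v\lambda),\qquad V(t)=\mathbb E\,\kappa(t-\tilde s).$$
Let $S$ be the set of positions that are $\gamma$-best responses of leader 1 with $o=0$. Let $T$ be the set of positions within $\gamma$ of maximizing $V$. Since $u^2$ is additive, $t\in T$ almost surely, and $v$ is almost surely within $\gamma$ of maximizing $v(\rho-\omega)$.

Going out earns $b$ more than $s=\infty$, so $\infty\notin S$. Every $s\in S$ has $U(s)\ge b-\gamma$. By Markov's inequality, $|s-t-v\lambda|\le1/10$ with probability above $1/2$. Hence $S$ has diameter at most $1/5$.

Evaluating $V$ at $0$ and at a point of $S$ gives $\sup V\ge\max(\omega,0.96(1-\omega))$. So $V\ge0.48$ on $T$. In particular $\infty\notin T$, and going out earns exactly $b$.

*Case 1: $\omega\le2\rho$.* Let $m=\mathbb E[s\mid o=0]$ and $\Phi(t)=\mathbb E[\kappa(t-s)\mid o=0]$. If $|t-m|\le4/5$, then $\Phi(m)-\Phi(t)=(t-m)^2$. Otherwise $\Phi(m)-\Phi(t)\ge24/25-16/25$. Since $V=(1-\omega)\Phi+\omega\kappa$, every $t\in T$ satisfies
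$$(t-m)^2\le\frac{\omega+\gamma}{1-\omega}\le(0.02)^2.$$
Then $U(m)\ge1-(0.03)^2>b+\gamma$, which forces $\omega=0$.

It follows that $v=1$ almost surely and that $|t-m|\le10^{-3}$ on $T$. Thus $U(m+\lambda)\ge1-\gamma$, whereas $U(s)\le1-(0.009)^2<1-2\gamma$ for $s\le m$. So $S\subseteq(m,\infty)$, which contradicts the definition of $m$.

*Case 2: $\omega>2\rho$.* Now $v=-1$ almost surely. Call $t-\lambda$ the *target* of leader 1, and $\tilde s$ the target of leader 2. Put $h=\lambda/4$. For $u\ge h$ we have
$$\kappa(u-h)-\kappa(u)\ge h^2\kappa(u).$$
Suppose a position in $S$ or $T$ is at least $h$ and almost surely exceeds its target by at least $h$. Lowering it by $h$ gains at least $0.48h^2>\gamma$. So there is no such position.

Let $s^*=\sup(S\cup\{0\})$. The observation gives $T\subseteq[0,s^*+h)$, so the target of leader 1 is below $s^*-3h$. If $s^*\ge2h$, then some $s\in S$ exceeds $s^*-h$, and this contradicts the observation. Hence $s^*<2h$, and the target of leader 1 lies in $[-\lambda,0]$. Then $U(0)\ge1-\lambda^2>b+\gamma$, which contradicts $\omega>0$. ∎

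### 6.2 The Reduction

*Proof of Theorem 4.* Each term $\kappa(\cdot)$ is a continuous, unimodal, compactly supported function of the ratio $\xi/x\in(0,\infty)$, with $x$ replaced by $1$ when leader 1 is out. It is therefore uniformly approximated by nonnegative rational combinations of indicators of nested cones $\{ax\le\xi\le a'x\}$, with rational $0<a<a'$. This includes the points with $x\xi=0$, since the origin lies in every cone and the other such points lie in none.

The remaining terms are polyhedral on the strategy sets. By Lemma 5, we obtain a fixed game $\Gamma$ with polyhedral payoffs, $0\le u^1\le3$, and no $\varepsilon_1$-*MNE*, where $\varepsilon_1=\gamma^2/48$.

Deciding $\exists\alpha\,\forall\beta\,\phi(\alpha,\beta)$, for $\phi$ in disjunctive normal form, is $\Sigma^p_2$-complete [23]. Extend $\Gamma$ as follows. Leader 1 also chooses a binary vector $\alpha$. Leader 2 also chooses binary vectors $\alpha',\beta$ and one of three verdicts: *accept*, *refute* or *abstain*. The new payoffs are
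$$u^1\cdot\mathbf 1\{\text{not accept}\},$$
$$u^2+2\cdot\mathbf 1\{\text{accept},\,\alpha'=\alpha\}+3\cdot\mathbf 1\{\text{refute},\,\alpha'=\alpha,\,\neg\phi(\alpha',\beta)\}+\mathbf 1\{\text{abstain}\}.$$
On binary vectors, $\neg\phi$ is a system of linear inequalities. So these payoffs are polyhedral, and Lemma 4 applies.

Suppose the formula is true, with witness $\alpha$. Let leader 1 play $\alpha$ and any pure strategy of $\Gamma$. Let leader 2 accept $\alpha$ and play a best response in $\Gamma$, which exists because $u^2$ takes finitely many values. Leader 1 earns $0$ whatever it does, and accepting is the best verdict. This is a pure equilibrium.

Suppose the formula is false. If leader 1 plays $\alpha'$ with probability $\pi$, accepting $\alpha'$ earns $2\pi$. Refuting it or abstaining earns $\max(3\pi,1)\ge2\pi+1/3$. In an $\varepsilon$-*MNE*, leader 2 therefore accepts with probability at most $3\varepsilon$. The expected payoffs of leader 1 then differ from those in $\Gamma$ by at most $9\varepsilon$, and the marginal strategies form a $19\varepsilon$-*MNE* of $\Gamma$. So there is no $(\varepsilon_1/19)$-*MNE*.

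Rescaling the objectives to $[0,1]$ changes this tolerance by a constant factor. Dummy leaders extend the result to $n>2$. ∎

## 7 Concluding Remarks

With private followers, a bounded game among Stackelberg leaders reduces to a finite game [3]. One shared linear follower lets the same kind of game express arbitrary computation. Exact equilibrium existence becomes $\Sigma^1_1$-complete, although a single coefficient of the follower's objective depends on the leaders. Any complete algorithm must therefore restrict the model or accept an approximation. For a fixed number of optimistic leaders, approximation costs exactly $\Sigma^p_2$.

Our reduction uses the dependence of the follower's constraints on the leaders. It leaves open whether existence is decidable in pure pricing games, where the leaders only set prices and collect revenue. We also leave open the exact complexity of the gap problem for pessimistic leaders and for an unbounded number of leaders.

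## Supplementary Material

## A Proof of Lemma 1

The proof has three claims. The first restricts the supports of the unknowns, the second simulates a counter machine, and the third chooses the machines.

For a finite set $\Pi$ of primes, let $\Gamma_\Pi$ be the set of numbers $1/m$ such that all prime factors of $m$ lie in $\Pi$. In particular $1\in\Gamma_\Pi$.

**Claim 1.** *Consider the following equation, with new unknowns $S$ and $H_\pi$ for $\pi\in\Pi$:*
$$F+\frac12\sum_{\pi\in\Pi}H_\pi+S=\sum_{\pi\in\Pi}D_\pi H_\pi+8\delta_1.\tag{4}$$
*In every solution, $F$ is carried by $\Gamma_\Pi$. Conversely, if $F$ is carried by $\Gamma_\Pi$ and $|F|\le8$, there is a solution in which the new unknowns have mass at most $16$.*

*Proof.* Let $U_k=(2^{-k},1]\setminus\Gamma_\Pi$, so that $U_0=\emptyset$. If $r\in(0,1]$ and $r/\pi\in U_{k+1}$, then $r\in U_k$. So if all the $H_\pi$ vanish on $U_k$, the right side of (4) vanishes on $U_{k+1}$. By nonnegativity, so do $F$ and all the $H_\pi$. Induction proves the first statement.

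For the converse, take an atom of $F$ of mass $w$ at $1/m$. Factor $m=\pi_1\cdots\pi_N$, and put $m_\ell=m/(\pi_1\cdots\pi_\ell)$. For $\ell=1,\dots,N$, add mass $2^{1-\ell}w$ at $1/m_\ell$ to $H_{\pi_\ell}$. The contribution of this atom to $F+\frac12\sum H_\pi-\sum D_\pi H_\pi$ telescopes to $2^{-N}w\,\delta_1$.

Summing over the atoms gives $c\,\delta_1$ with $0\le c\le8$. Take $S=(8-c)\delta_1$. The total mass of the $H_\pi$ is at most $2|F|\le16$. ∎

**The input.** Add the inequalities $p_0+\dots+p_N\le1$, for all $N$, to the computable system. Put
$$\bar p=(1,p_0,p_1,\dots),\qquad \bar a_j=(-b_j,a_{j0},a_{j1},\dots),$$
both indexed from $0$. Then $P$ consists of the $p\geq0$ with $\bar a_j\cdot\bar p\le0$ for all $j$.

Use Claim 1 to require that $F_0$ be carried by $\Gamma_{\{2\}}$, so that $F_0=\sum_kp_k\delta_{2^{-k}}$ for some summable $p\ge0$. Add the equations $F_1=F_0$ and $I=\delta_1+D_2F_0$. Then $I=\sum_k\bar p_k\delta_{2^{-k}}$.

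**Counter machines.** A counter machine has finitely many states and counters $1,\dots,d$. A non-halting state is of one of two kinds:

- It increments a counter and moves to a next state.
- It tests a counter. It takes one branch if the counter is zero, and otherwise decrements the counter and takes the other branch.

The halting state repeats forever and changes nothing. A program for a partial function $\mathbb N^2\to\mathbb N$ can be effectively converted into such a machine [15]. The input is in counters 1 and 2, with the others zero. At halting, the output is in counter 1, with the others zero.

Let $\pi_1=2,\pi_2=3,\dots,\pi_d$ be the first $d$ primes, and let $\pi_0$ be a further prime. The *code* of counter values $u\in\mathbb N^d$ at time $\tau\in\mathbb N$ is $\pi_0^{-\tau}\prod_i\pi_i^{-u_i}$. The operator $\Theta=\frac12D_{\pi_0}$ advances time by one step and halves the mass.

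For a machine $M$, introduce an unknown $J$, an unknown $G_s$ for each state $s$, and unknowns $Z_s,N_s$ for each testing state. By Claim 1, require all of them to be carried by codes. If $s$ tests counter $i$, require also that $Z_s$ be carried by codes with $u_i=0$. Impose
$$
\begin{aligned}
J&=I+\Theta D_3J,\\
G_s&=Z_s+D_{\pi_i}N_s&&\text{if $s$ tests counter }i,\\
G_s&=\mathbf 1\{s\text{ is initial}\}\,J+\Theta\,\mathrm{In}_s&&\text{for every }s.
\end{aligned}\tag{5}
$$
Here $\mathrm{In}_s$ is the sum of the following terms:

- $D_{\pi_i}G_{s'}$, for each $s'$ that increments counter $i$ and moves to $s$;
- $Z_{s'}$, for each $s'$ whose zero branch leads to $s$;
- $N_{s'}$, for each $s'$ whose decrement branch leads to $s$;
- $G_s$, if $s$ is the halting state.

Let $n_\tau(j,k)$ be the number of $\ell\le\tau$ such that $M$, on input $(k,\ell)$, halts with output $j$ within $\tau-\ell$ steps.

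**Claim 2.** *Given $I$, the equations (5) have exactly one solution with the required supports. Each of its unknowns has mass at most $4|I|$. The measure $G_{\mathrm{halt}}$ is carried by the codes of counters $(j,0,\dots,0)$, and at time $\tau$ it gives such a code the mass*
$$2^{-\tau}\sum_kn_\tau(j,k)\,\bar p_k.$$

*Proof.* By induction on time, the first equation says that $J$ has mass $2^{-\ell}\bar p_k$ at counters $(k,\ell,0,\dots,0)$ and time $\ell$, and no other mass. So it starts a run on input $(k,\ell)$ at time $\ell$.

In the second equation, $Z_s$ is carried by codes with $u_i=0$, and $D_{\pi_i}N_s$ by codes with $u_i\ge1$. So $Z_s$ is the part of $G_s$ that takes the zero branch, and $N_s$ is the remaining part after the decrement.

The third equation therefore advances every run by one step and halves its mass. By induction on $\tau$, the mass of $G_s$ at counters $u$ and time $\tau$ equals $2^{-\tau}\sum\bar p_k$. The sum is over the pairs $(k,\ell)$ with $\ell\le\tau$ whose run is in configuration $(s,u)$ after $\tau-\ell$ steps.

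These measures do solve (5). Their masses satisfy $|J|=2|I|$ and
$$\sum_s|G_s|=\sum_\tau(\tau+1)2^{-\tau}|I|=4|I|.\qquad∎$$

**Claim 3.** *One can compute machines $M^+$ and $M^-$ whose counts $n^\pm_\tau$ have the following property. For every nonnegative $\bar p$ and every $j$,*
$$\bar a_j\cdot\bar p\le0\iff\sum_kn^+_\tau(j,k)\,\bar p_k\le\sum_kn^-_\tau(j,k)\,\bar p_k\quad\text{for all }\tau.$$

*Proof.* Write $\bar a_{jk}=a^+_{jk}-a^-_{jk}$, using positive and negative parts. Fix a computable bijection $\ell=\langle j,i\rangle$ from $\mathbb N^2$ to $\mathbb N$ with $\langle j,i\rangle\ge i$.

On input $(k,\langle j,i\rangle)$, the machine $M^-$ outputs $j$ if $i<a^-_{jk}$, and runs forever otherwise. For each $j$, only finitely many inputs produce $j$, and we can list them. By simulating them, we compute a time $T(j)$ such that $n^-_\tau(j,k)=a^-_{jk}$ for all $k$ and all $\tau\ge T(j)$.

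On input $(k,\langle j,i\rangle)$, the machine $M^+$ computes $T(j)$. It outputs $j$ if $T(j)\le i<T(j)+a^+_{jk}$, and runs forever otherwise. Then $n^+_\tau(j,k)=0$ for $\tau<T(j)$. Also $n^+_\tau(j,k)\le a^+_{jk}$ for all $\tau$, with equality for all $k$ once $\tau$ is large.

So the inequality on the right is trivial for $\tau<T(j)$. It follows from $\bar a_j\cdot\bar p\le0$ for $\tau\ge T(j)$, and it is equivalent to $\bar a_j\cdot\bar p\le0$ for large $\tau$. ∎

*Proof of Lemma 1.* Give $M^+$ and $M^-$ the same number of counters. Include a copy of (5) for each, with the common input $I$. Add one more unknown $S'$ and the equation
$$G^+_{\mathrm{halt}}+S'=G^-_{\mathrm{halt}}.$$
All the equations have the form (1). By Claims 2 and 3, the last one can be satisfied exactly when $\bar a_j\cdot\bar p\le0$ for all $j$. This proves statement (1).

If $p\in P$, then $|I|\le2$. So $F_0$, $F_1$, $I$, $S'$ and all the unknowns of (5) have mass at most $8$. Claim 1 supplies the remaining unknowns, with mass at most $16$. This proves statement (2). ∎

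## B Membership in $\Sigma^1_1$

Rational points are dense in each $\mathcal F^i$. So every mixed strategy is the limit of a sequence of finitely supported rational measures whose $m$-th and $(m+1)$-th terms are within Wasserstein distance $2^{-m}$. Every such sequence converges to a mixed strategy [4, Ch. 6]. Call such a sequence a *name*. Being a name is an arithmetical property, and it suffices to show that being the name of an *MNE* is one too.

For optimistic leaders, define
$$c^i_k(x)=\min_{(x',y)\in\mathcal G}\big(f^i(x',y)+k\|x-x'\|_\infty\big).$$
These functions are $k$-Lipschitz. They increase to $c^i$ because $\mathcal G$ is compact. They are semi-algebraic, and hence uniformly computable by quantifier elimination [1]. Therefore the numbers
$$c^i_k(\sigma)\qquad\text{and}\qquad m^i_k=\min_{x^i\in\mathcal F^i}c^i_k(x^i,\sigma^{-i})$$
are computable from a name of $\sigma$.

By monotone convergence, $c^i(\sigma)=\sup_kc^i_k(\sigma)$. For an increasing sequence of continuous functions on a compact set, the minimum of the limit is the limit of the minima. Thus
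$$\min_{x^i}c^i(x^i,\sigma^{-i})=\sup_km^i_k.$$
So $\sigma$ is an *MNE* exactly when $\sup_kc^i_k(\sigma)\le\sup_km^i_k$ for all $i$. This is an arithmetical condition on the name.

For pessimistic leaders, use
$$c^i_k(x)=\max_{(x',y)\in\mathcal G}\big(f^i(x',y)-k\|x-x'\|_\infty\big).$$
These functions decrease to $c^i$, and the infimum over $k$ commutes with the infimum over $x^i$. The same argument applies with $\inf_k$ in place of $\sup_k$. ∎
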